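\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand\pd{\partial}
\newcommand\ld{\lambda}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Zop{\mathbb{Z}^{\mathrm{odd}}_+}
\newcommand\g{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\Gr{\mathrm{Gr}}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Exact Block algebra]{Exact Block algebra in two-component BKP and Drinfeld--Sokolov hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and He found Block type relations with correction terms for the two-component BKP hierarchy, and exact relations for flows $\pd_{m,l}$ ($m>0$ odd, $l\ge0$) of the D type Drinfeld--Sokolov hierarchy. We construct linearly independent symmetries $\pd_{m,l}$, for all $(m,l)\in\Z^2$, which satisfy the Block relations with no correction terms. They exist for the two-component BKP hierarchy and for the Drinfeld--Sokolov hierarchy of every simple Lie algebra, where they extend the Virasoro symmetries. They act on generic Segal--Wilson solutions, and on all of them if $m$ is odd and positive. The construction uses a unitary structure and is not holomorphic. We prove that this is unavoidable: in any holomorphic Block extension of the Virasoro symmetries of a Drinfeld--Sokolov hierarchy, the flows with $m\ge3$ vanish.
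\end{abstract}
\maketitle

\section{Introduction}

Additional symmetries commute with the flows of an integrable hierarchy but not with one another. Orlov and Schulman \cite{OS} obtained them by dressing differential operators in the spectral parameter. For the two-component BKP hierarchy they form the algebra $w^B_\infty\times w^B_\infty$, and a Virasoro subalgebra survives the reduction to the D type Drinfeld--Sokolov hierarchy \cite{Wu1}. Virasoro symmetries are known for all Drinfeld--Sokolov hierarchies \cite{Wu2}; see also \cite{TU}.

A larger algebra is the Block type algebra \cite{Block} with basis $L_{m,l}$, $(m,l)\in\Z^2$, and bracket
\begin{equation}\label{block}
[L_{m,l},L_{s,k}]=(km-sl)L_{m+s-1,k+l-1}.
\end{equation}
Its elements $L_{1,l}$ span the centerless Virasoro algebra. Block type symmetries were first found for the bigraded Toda hierarchy \cite{LHS1}. Li and He \cite{LH} then obtained them for the two-component BKP hierarchy, up to correction terms which they attributed to the B type condition. For the D type Drinfeld--Sokolov hierarchy, with Lax operator $\cL$ and Orlov--Schulman operators $\cM,\hat\cM$, they derived \eqref{block} for the flows generated by
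\begin{equation}\label{LHgen}
(\cM-\hat\cM)^m\cL^l,\qquad m\in\Zop,\quad l\ge0.
\end{equation}
Dispersionless and supersymmetric versions followed \cite{LHS2,LH2}.

This leaves three questions. Can the correction terms be avoided? Does the whole algebra \eqref{block} act, and in types other than D? And in what sense do the flows with $m\ge3$ exist? The last question arises because $\cM$ and $\hat\cM$ belong to different operator rings, so that \eqref{LHgen} is only a formal expression. We shall see that it diverges even for a constant solution. Our answers are as follows.
\begin{enumerate}
\item The whole algebra \eqref{block} acts faithfully, with no correction terms, on generic Segal--Wilson solutions of the two-component BKP hierarchy. The action preserves the D type reduction (Theorems \ref{thmBKP} and \ref{thmDS}).
\item It acts faithfully on generic Segal--Wilson solutions of the untwisted Drinfeld--Sokolov hierarchy of every simple Lie algebra, and it extends the Virasoro symmetries (Theorem \ref{thmDS}). We also compute its action on the tau function.
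\item On no open set of these Drinfeld--Sokolov solutions can a Block extension of the Virasoro symmetries be holomorphic, unless its flows with $m\ge3$ are zero (Theorem \ref{thmrigid}).
\end{enumerate}
In (1) and (2), the flows with $m\in\Zop$, which include the index range of \cite{LH}, need no genericity assumption. In type D our flows with $m=1$, $l\ge1$ are those of \eqref{LHgen}. For $m\ge3$ they replace the formal ones, and we do not claim that they are sums of the same series. They are nonlocal, and they are not defined on merely formal solutions.

The idea is to attach a second Orlov--Schulman operator to a solution by means of the orthogonal projection onto its point of the Grassmannian. The difference of the two operators is then a loop of matrices, whose powers exist. Two related ideas are known. Fioravanti and Stanishkov \cite{FS} dressed differential operators in the spectral parameter with the regular wave function of the mKdV hierarchy, and so completed the Virasoro algebra. In W-gravity, powers of a current give classical realizations of $w_\infty$ \cite{BPR,Hull}, and the computation in Theorem \ref{thmBKP} is of that kind.

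Section 2 recalls the two-component BKP hierarchy, and Section 3 constructs its Block symmetries. Sections 4 and 5 do the same for the Drinfeld--Sokolov hierarchies. Statement (3) is proved in Section 6.

\section{Two-component BKP hierarchy}

Let $x=t_1$ and $D=\pd_x$. In the Lax form of \cite{LWZ} the hierarchy has two operators $L=\Phi D\Phi^{-1}$ and $\hat L=\hat\Phi D^{-1}\hat\Phi^{-1}$. Here $\Phi$ and $\hat\Phi$ are series in $D^{-1}$ and $D$ respectively, with constant term $1$, subject to the B type condition
\begin{equation}\label{Btype}
\Phi^*=D\Phi^{-1}D^{-1},\qquad \hat\Phi^*=D\hat\Phi^{-1}D^{-1}.
\end{equation}
The flows $\pd_{t_k}$ and $\pd_{\hat t_k}$, $k\in\Zop$, are generated by $(L^k)_+$ and $-(\hat L^k)_-$. With $\xi(t;z)=\sum t_kz^k$, the wave functions are
\[
w_1(z)=\Phi e^{\xi(t;z)},\qquad w_2(-1/z)=\hat\Phi e^{xz+\xi(\hat t;-1/z)}.
\]
Put $w=(w_1,w_2)$ and $\xi=(\xi(t;z),\xi(\hat t;z))$. Then
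\begin{equation}\label{norm}
e^{-\xi}w=(1,1)+O(z^{-1}).
\end{equation}
The hierarchy is equivalent \cite{LWZ} to the identity $\langle w(t,\hat t),w(t',\hat t')\rangle=0$, where
\[
\langle f,g\rangle=\bigl[f_1(z)g_1(-z)-f_2(z)g_2(-z)\bigr]_0
\]
and $[\ ]_0$ denotes the constant term.

We use the smooth version \cite{SW,PS} of Shiota's Grassmannian \cite{Sh,CM}. Let $H$ be the Hilbert space of pairs of $L^2$ functions on $|z|=1$. Let $H_\pm$ be the closed span of $(1,\pm1)$ and of $(z^{\pm j},0)$, $(0,z^{\pm j})$ for $j\ge1$. Write $\pi_W$ for the orthogonal projection onto a closed subspace $W$. The set $\Gr$ consists of those $W$ which equal their annihilator for $\langle\ ,\ \rangle$ and for which $\pi_W-\pi_{H_+}$ has a smooth kernel.

Only finitely many times are taken to be nonzero. Whenever $e^{-\xi}W$ is complementary to $H_-$, there is a unique $w\in W$ with $e^{-\xi}w\in(1,1)+H_-$. It is smooth, and isotropy of $W$ gives both \eqref{norm} and the bilinear identity. These are the \emph{Segal--Wilson solutions}.

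Fix $n\ge2$, let $\ld$ be multiplication by $(z^{2n},z^2)$, and put
\begin{gather*}
e_0=(1,1)/\sqrt2,\qquad e_j=(z^j,0)\quad(0<j<2n),\\
e_{2n}=(z^{2n},-z^2)/\sqrt2,\qquad e_*=(0,z).
\end{gather*}
Their products with $\ld^k$, $k\in\Z$, form an orthonormal basis of $H$, and those with $k\ge0$ span $H_+$. So $H$ is identified with the $\C^{2n+2}$-valued functions of $\ld=e^{i\theta}$. In this picture $\langle f,g\rangle=\res_\ld\eta(f,g)$, where the nonzero values of $\eta$ on the basis are
\[
\eta(e_j,e_{2n-j})=(-1)^j,\qquad \eta(e_*,e_*)=1.
\]
Let $G=\mathrm{Spin}(\eta)$, let $K$ be its compact form acting unitarily, and let $\g,\fk$ be their Lie algebras. Smooth loops are denoted by $LG$, $L\g$, and so on.

The Orlov--Schulman operators of \cite{LH} satisfy $(\cM w_1,\hat\cM w_2)=dw/d\ld$, where $d/d\ld=(\frac1{2n}z^{1-2n}\pd_z,\frac1{2z}\pd_z)$. We use $\nabla=d/d\ld-1/(2\ld)$. On vector functions it reads
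\begin{equation}\label{nabla}
\nabla=\pd_\ld+\frac{\varrho}{\ld},\qquad \varrho e_j=\frac{j-n}{2n}e_j,\quad \varrho e_*=0.
\end{equation}
Note that $i\varrho\in\fk$.

\section{Block symmetries of the two-component BKP hierarchy}

We first construct the second Orlov--Schulman operator. Let $\mathsf k_W(\theta,\theta')$ be the matrix kernel of $\pi_W-\pi_{H_+}$ with respect to $d\theta'/2\pi$, and put $A_W(\theta)=i\,\mathsf k_W(\theta,\theta)$.

\begin{lem}\label{lemA}
For $W\in\Gr$ and $u\in LK$ we have $uW\in\Gr$, $A_W\in L\fk$, and
\begin{equation}\label{gauge}
A_{uW}=uA_Wu^{-1}-u_\theta u^{-1}.
\end{equation}
\end{lem}
\begin{proof}
The loop $u$ preserves both forms on $H$, so $\pi_{uW}=u\pi_Wu^{-1}$. The operator $u\pi_{H_+}u^{-1}-\pi_{H_+}$ has the smooth kernel
\[
\frac{u(\theta)u(\theta')^{-1}-1}{1-e^{i(\theta-\theta')}},
\]
whose diagonal value is $iu_\theta u^{-1}$. This proves $uW\in\Gr$ and \eqref{gauge}.

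The matrix $\mathsf k_W(\theta,\theta)$ is Hermitian. In terms of the Hermitian product, $\langle f,g\rangle=(\iota f\,|\,g)$ for an antiunitary involution $\iota$. Hence $W^\perp=\iota W$ is isotropic as well, and
\[
\langle\pi_Wf,g\rangle+\langle f,\pi_Wg\rangle=\langle f,g\rangle .
\]
The same holds for $H_+$. So $\pi_W-\pi_{H_+}$ is skew for $\langle\ ,\ \rangle$, and $\mathsf k_W(\theta,\theta)$ is skew for $\eta$. Thus $A_W\in L\fk$.
\end{proof}

Define
\begin{equation}\label{defJ}
\nabla_W=\pd_\ld+\frac{A_W}{i\ld},\qquad J=i\ld(\nabla_W-\nabla)=A_W-i\varrho\in L\fk .
\end{equation}
We call $W$ \emph{regular} if $J$ has no zero on the circle. We shall use either of two families of powers of $X\in\fk$:
\begin{align}
p_m(X)&=|X|^{m-1}X, && m\in\Z,\label{radial}\\
p_m(X)&=X^m, && m\in\Zop.\label{matrix}
\end{align}
Here $|\cdot|$ is an invariant Euclidean norm. The first family makes sense for any compact Lie algebra. The second uses the vector representation of the orthogonal algebra and is the direct analogue of \eqref{LHgen}. Both are polynomial for $m\in\Zop$. For other $m$ we require $X\ne0$.

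\begin{lem}\label{lemp}
In each family the maps $p_m$ are $K$-equivariant and $p_1(X)=X$. With differentials taken at $X$,
\begin{gather*}
[p_m(X),p_s(X)]=0,\qquad dp_s\bigl(p_m(X)\bigr)=s\,p_{m+s-1}(X),\\
dp_m\circ dp_s=dp_s\circ dp_m .
\end{gather*}
\end{lem}
\begin{proof}
For \eqref{radial}, $dp_m$ is the scalar $m|X|^{m-1}$ on $\mathbb RX$ and the scalar $|X|^{m-1}$ on $X^\perp$. For \eqref{matrix}, $dp_m(Z)=\sum_{j=0}^{m-1}X^jZX^{m-1-j}$ is a polynomial in the commuting operators of left and right multiplication by $X$. The identities follow.
\end{proof}

Let $a=a(W)\in L\fk$. For functions $F$ which are smooth along the orbits of $LK$, put
\[
(Y_aF)(W)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}F\bigl(e^{\epsilon a(W)}W\bigr).
\]
For $a=a_1+ia_2\in L\g$ with $a_1,a_2\in L\fk$, put $Y_a=Y_{a_1}+iY_{a_2}$. As for any left action,
\begin{equation}\label{Ybracket}
[Y_a,Y_b]=Y_c,\qquad c=Y_ab-Y_ba-[a,b].
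\end{equation}

\begin{prp}\label{prpLax}
The flows $Y_a$ commute with $\pd_{t_k}$ and $\pd_{\hat t_k}$ on the wave functions. Moreover $Y_a\Phi=-\kappa(a)\Phi$ and $Y_aL=[-\kappa(a),L]$, where
\[
\kappa(a)=\sum_{j\ge1}(-1)^{j-1}\langle aw,\pd_x^jw\rangle D^{-j}.
\]
\end{prp}
\begin{proof}
The first statement holds because $W$ and $a(W)$ do not depend on the times. For an operator $Z=\sum Z_jD^j$, the standard identity $\res_z(Pe^{xz}\cdot Qe^{-xz})=\res_D(PQ^*)$ and \eqref{Btype} give
\begin{equation}\label{residue}
\bigl[Zw_1(z)\cdot\pd_x^jw_1(-z)\bigr]_0=\res_D\bigl(Z\Phi D^{-1}\Phi^*(-D)^j\bigr)=(-1)^jZ_{-j}.
\end{equation}
By linearity we may assume $a\in L\fk$. Differentiating $e^{-\epsilon a}w(e^{\epsilon a}W)\in W$ gives $Y_aw-aw\in W$. Since $\pd_x^jw\in W$, we get
\[
\langle Y_aw,\pd_x^jw\rangle=\langle aw,\pd_x^jw\rangle .
\]
By \eqref{norm}, the second components contribute nothing to the left side. Now apply \eqref{residue} to $Z=(Y_a\Phi)\Phi^{-1}$, which has negative order.
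\end{proof}

Our Block flows are
\begin{equation}\label{flows}
\pd_{m,l}=Y_{B_{m,l}},\qquad B_{m,l}=\ld^l(i\ld)^{-m}p_m(J),\qquad l\in\Z .
\end{equation}
For the family \eqref{matrix} this is simply $B_{m,l}=\ld^l(\nabla_W-\nabla)^m$.

\begin{thm}\label{thmBKP}
For either family of powers, the symmetries \eqref{flows} of the two-component BKP hierarchy satisfy
\begin{equation}\label{main}
[\pd_{m,l},\pd_{s,k}]=(km-sl)\,\pd_{m+s-1,k+l-1}.
\end{equation}
For $m,s\in\Zop$ this holds on all of $\Gr$. For the family \eqref{radial} it holds for all $m,s\in\Z$ at the regular points. These are open and dense in every orbit of $LK$.
\end{thm}
\begin{proof}
Let $a=f\,p_m(J)$ and $b=g\,p_s(J)$, where $f,g$ are real functions of $\theta$. Write $\dot Z=Z_\theta+[i\varrho,Z]$. By \eqref{gauge} and $[a,J]=0$,
\[
Y_aJ=[a,A_W]-a_\theta=-\dot a=-f_\theta\,p_m(J)-f\,dp_m(\dot J).
\]
The last step uses the equivariance of $p_m$. Lemma \ref{lemp} then gives
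\[
Y_ab=g\,dp_s(Y_aJ)=-s f_\theta g\,p_{m+s-1}(J)-fg\,dp_s\bigl(dp_m(\dot J)\bigr).
\]
The last term is symmetric in $a$ and $b$, and $[a,b]=0$. So \eqref{Ybracket} holds with
\[
c=(mfg_\theta-sf_\theta g)\,p_{m+s-1}(J).
\]
This extends to complex $f,g$ by bilinearity. For $f=\ld^l(i\ld)^{-m}$ and $g=\ld^k(i\ld)^{-s}$ we have
\[
mfg_\theta-sf_\theta g=i(km-sl)fg=(km-sl)\,\ld^{k+l-1}(i\ld)^{-(m+s-1)},
\]
which proves \eqref{main}.

Regularity is an open condition. For density, let $a_X=X_0+X_1\cos\theta+X_2\sin\theta$ with $X\in\fk^3$, and let $J(X,\theta)$ be the loop \eqref{defJ} of $e^{a_X}W$. Its derivative in $X$ at $X=0$ is $[a_X,A_W]-\pd_\theta a_X$, which maps onto $\fk$ for every $\theta$. So for small $X$ the zeros $(X,\theta)$ of $J$ form a manifold of dimension $2\dim\fk+1<3\dim\fk$. Its projection to $\fk^3$ has measure zero.
\end{proof}

The linear independence of the flows will be proved in Theorem \ref{thmDS}, by restricting them to the orbit of $H_+$.

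\section{Drinfeld--Sokolov hierarchies}

From now on $G$ is any simply connected complex simple group, realized by matrices, with compact form $K$ and invariant form $(\ ,\ )$ on $\g$. Let $L^+G$ consist of the loops extending holomorphically to $|\ld|<1$. Let $L^-G$ consist of those extending to $|\ld|>1$ with value $1$ at infinity. Subscripts $\pm$ now denote the corresponding projections in $L\g$, and a prime denotes $\pd_\ld$. Put $\Gr_G=LG/L^+G$. We use three facts from \cite[Chapter 8 and \S3.5]{PS}.
\begin{itemize}
\item The map $LK/K\to\Gr_G$ is a diffeomorphism.
\item Multiplication maps $L^-G\times L^+G$ biholomorphically onto a dense open subset of $LG$. So $L^-G$ is a dense open chart of $\Gr_G$, the big cell.
\item Loops which are Laurent polynomials are dense in $LK$.
\end{itemize}

Let $E_1,\dots,E_r$ be simple root vectors, $E_0$ a lowest root vector, and $h$ the Coxeter number. Choose the Cartan subalgebra compatibly with $K$, and define $\varrho$ in it by $[\varrho,E_j]=E_j/h$ for $j\ge1$. Then $i\varrho\in\fk$. Put $\nabla=\pd_\ld+\varrho/\ld$.

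Let $\{\Lambda_j\}\subset\g[\ld]$ be a homogeneous basis of the positive part of the centralizer of $\Lambda_1=E_1+\dots+E_r+\ld E_0$, and let $\xi=\sum t_j\Lambda_j$. For $W=gL^+G$, factorize
\begin{equation}\label{factor}
e^{-\xi}g=S^{-1}\tilde S,\qquad S\in L^-G,\quad \tilde S\in L^+G .
\end{equation}
With $R_j=S\Lambda_jS^{-1}$, differentiation gives
\begin{equation}\label{Sato}
\pd_{t_j}S=(R_j)_-S,\qquad \pd_{t_j}\tilde S=-(R_j)_+\tilde S .
\end{equation}
The commuting operators $\pd_{t_j}+(R_j)_+$ are the Segal--Wilson solution of the Drinfeld--Sokolov hierarchy \cite{DS} attached to $W$. With a suitable normalization of the invariant form, its tau function is given by \cite{CW}
\begin{equation}\label{tau}
\pd_{t_j}\log\tau=-\res_\ld(S^{-1}S',\Lambda_j).
\end{equation}

For $v\in\C[\ld]$, the variation $\delta g=-v\nabla g$ descends to a holomorphic vector field $V_v$ on $\Gr_G$. These are the Virasoro symmetries \cite{Wu2,TU,CM}. In the chart $g\in L^-G$,
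\begin{equation}\label{Vir}
V_vg=-g\,\bigl(v\,g^{-1}(g'+\varrho g/\ld)\bigr)_- .
\end{equation}

For the group of Section 2, the map $gL^+G\mapsto gH_+$ identifies $\Gr_G$ with the orbit $LK\cdot H_+\subset\Gr$. The $\Lambda_j$ are then the multiplications by $(z^k,0)$ and $(0,z^k)$, $k\in\Zop$, and $\nabla$ is \eqref{nabla}. Among the subspaces complementary to $H_-$, this orbit is singled out by $\ld W\subset W$. That is the reduction $\cL=L^{2n}=\hat L^2$ to the hierarchy of type $D_{n+1}$ \cite{LWZ,CM}.

\section{Block symmetries of Drinfeld--Sokolov hierarchies}

Write $W\in\Gr_G$ as $uL^+G$ with $u\in LK$, and put $A_W=-u_\theta u^{-1}$. This does not depend on the choice of $u$, and it satisfies \eqref{gauge}. In type D it agrees with the loop of Lemma \ref{lemA}, because $A_{H_+}=0$.

Define $\nabla_W$, $J$, regularity and $\pd_{m,l}$ as in Section 3, using the powers \eqref{radial}. In type D the powers \eqref{matrix} may be used instead. The flows lift to $LK$ by $Y_au=au$. Take $g=u$ in \eqref{factor}, and introduce two Orlov--Schulman operators
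\[
\mathsf M=-Se^{-\xi}\,\nabla\,e^{\xi}S^{-1},\qquad \tilde{\mathsf M}=-\tilde S\,\pd_\ld\,\tilde S^{-1}.
\]
They satisfy $[\ld,\mathsf M]=[\ld,\tilde{\mathsf M}]=1$. In terms of them the flows have the same shape as in \cite{LH}.

\begin{prp}\label{prpS}
Let $\cB_{m,l}=Se^{-\xi}B_{m,l}e^{\xi}S^{-1}$. Then
\begin{equation}\label{dress}
\pd_{m,l}S=-(\cB_{m,l})_-S,\qquad \pd_{m,l}\tilde S=(\cB_{m,l})_+\tilde S,
\end{equation}
and $\cB_{m,l}=\ld^lp_m(\mathsf M-\tilde{\mathsf M})$ for $m\in\Zop$. Up to a term independent of the times,
\begin{equation}\label{ASvM}
\pd_{m,l}\log\tau=\res_\ld(\tilde S'\tilde S^{-1},\cB_{m,l}).
\end{equation}
\end{prp}
\begin{proof}
We drop the indices $m,l$. Differentiating \eqref{factor} gives $(\pd\tilde S)\tilde S^{-1}-(\pd S)S^{-1}=\cB$, which is \eqref{dress}. Since $Se^{-\xi}=\tilde Su^{-1}$ and $\nabla_W=u\,\pd_\ld\,u^{-1}$, we have
\[
\mathsf M-\tilde{\mathsf M}=Se^{-\xi}(\nabla_W-\nabla)e^{\xi}S^{-1}.
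\]
For $m\in\Zop$ the map $p_m$ extends to a $G$-equivariant homogeneous polynomial on $\g$. This gives the second claim.

By \eqref{tau} and \eqref{dress},
\[
\pd\,\pd_{t_j}\log\tau=\res_\ld\bigl((\cB_-)',R_j\bigr)=-\res_\ld\bigl(\cB,((R_j)_+)'\bigr).
\]
The right side of \eqref{ASvM} equals $\res_\ld(\tilde S^{-1}\tilde S',u^{-1}Bu)$, and $u^{-1}Bu$ does not depend on the times. By \eqref{Sato}, its $t_j$-derivative is also $-\res_\ld(((R_j)_+)',\cB)$.
\end{proof}

\begin{thm}\label{thmDS}
Let $\g$ be any simple Lie algebra. The flows $\pd_{m,l}$, $(m,l)\in\Z^2$, are defined on the dense open set of regular points of $\Gr_G$, and on all of $\Gr_G$ if $m\in\Zop$. They have the following properties.
\begin{enumerate}
\item They commute with the Drinfeld--Sokolov flows and satisfy \eqref{main}.
\item For $l\ge0$, $\pd_{1,l}$ acts as the Virasoro symmetry $V_{\ld^l}$ on holomorphic functions, in particular on $S$ and on the Lax operators.
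\item They are linearly independent, already in their action on $S$.
\end{enumerate}
In type D the same holds for the powers \eqref{matrix}, and both families are restrictions of the flows of Theorem \ref{thmBKP}.
\end{thm}
\begin{proof}
The flows commute with $\pd_{t_j}$ because $B_{m,l}$ does not depend on the times. The proof of Theorem \ref{thmBKP} used only \eqref{gauge} and Lemma \ref{lemp}, so it gives \eqref{main} and the density of the regular points. The last sentence of the theorem holds because every $Y_a$ is tangent to the orbits of $LK$.

For (2), note that $B_{1,l}u=-\ld^l(u'+\varrho u/\ld)$. On a holomorphic function, $Y_a$ is the derivative along $\delta g=ag$ also for complex $a$. So $\pd_{1,l}$ acts on it as $V_{\ld^l}$.

For (3), let $B=\sum_mf_mp_m(J)$ be a finite sum with Laurent polynomials $f_m$. Suppose that $Y_BS=0$ at $t=0$ for all regular points of the big cell. By \eqref{dress}, at these points
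\[
u^{-1}Bu=\sum_mf_m\,p_m(\tilde J)\in L^+\g,\qquad \tilde J=u^{-1}Ju=-u^{-1}(u_\theta+i\varrho u).
\]
Fix $\theta_0$. Replace $u$ by $ue^{\epsilon\chi}$, where $\chi\in L\fk$ is supported in a short arc around $\theta_0$ and $\chi(\theta_0)=0$. Differentiating in $\epsilon$ gives
\[
\sum_mf_m\,dp_m\bigl([\tilde J,\chi]-\chi_\theta\bigr)\in L^+\g .
\]
This boundary value of a holomorphic function vanishes on an arc, so it is zero. As $\chi_\theta(\theta_0)$ is arbitrary, $\sum_mf_m(\theta_0)\,dp_m=0$ at the point $X=\tilde J(\theta_0)$.

The continuous map $u\mapsto\tilde J(\theta_0)$ is onto $\fk$, and the loops $u$ under consideration are dense in $LK$. So the last identity holds at every $X\ne0$. The maps $X\mapsto dp_m$ are nonzero and homogeneous of distinct degrees. Hence $f_m(\theta_0)=0$ for all $m$ and $\theta_0$.
\end{proof}

\noindent{\bf Remark 1.} In type D one can compare directly with \cite{LH}. For $l\ge1$, the operators $\ld^l\nabla_W$ and $\ld^{l-1}$ map $w$ into $W$. Hence
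\[
B_{1,l}w\equiv-\ld^l\,dw/d\ld=-(\cM\cL^lw_1,\hat\cM\cL^lw_2)\pmod W .
\]
Formula \eqref{residue} holds for $w_2$ too in the calculus of \cite{LWZ}. Therefore $\kappa(B_{1,l})=((\cM-\hat\cM)\cL^l)_-$, so $\pd_{1,l}$ is the flow of Li and He. For $m\ge3$ the difference is that we take the power of a loop first and pass to a scalar operator afterwards.

\medskip
\noindent{\bf Remark 2.} The real flows of the family \eqref{radial} can be integrated. Let $\mathcal H(\theta,\mu)=\sum f_m(\theta)\mu^m$ be real and $a=\sum f_mp_m(J)$. The curve $\gamma=e^{i\theta\varrho}u$ in $K$ has speed $|J|$, and the equation $\pd_cu=au$ becomes
\[
\pd_c\gamma=-\mathcal H(\theta,|\gamma_\theta|)\,\gamma_\theta/|\gamma_\theta| .
\]
Let $\Gamma$ be the arclength parametrization of a regular initial curve. Then $\gamma=\Gamma(\sigma(c,\theta))$ is a solution if $\sigma_c+\mathcal H(\theta,\sigma_\theta)=0$. For small $c$ this Hamilton--Jacobi equation is solved by characteristics.

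\section{Nonexistence of holomorphic Block symmetries}

We first show that \eqref{LHgen} can diverge. Take the constant solution $\cL=\ell(D)$, where $\ell(p)=p^{2n}+p^{-2}$, and set all times except $x$ to zero. The two wave functions are $x$-independent multiples of $e^{xp}$, where $\ell(p)=\ld$ and $p$ is near $\infty$ or near $0$. Up to operators with constant coefficients, $\cM$ and $\hat\cM$ are therefore the expansions of $x\,\ell'(D)^{-1}$ in $D^{-1}$ and in $D$. Thus
\[
\cM-\hat\cM=\frac x2\,D^3\sum_{j\in\Z}(nD^{2n+2})^j+(\text{constant coefficients}).
\]
In the cube of this operator, the coefficient of each $x^3D^{9+(2n+2)j}$ is an infinite sum of equal nonzero numbers.

One might hope that the series converge on some other open set of solutions, or can be regularized there. We now exclude this, for any $\g$. Use the chart $g\in L^-G$, and let $\cR$ be the algebra generated by the Fourier coefficients of the entries of $g$. A \emph{holomorphic flow} on an open subset $U$ of the big cell is a rule
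\[
Xg=g\sum_{j\ge1}X_j\ld^{-j},\qquad X_j:U\to\g\ \text{ holomorphic}.
\]
The series need not converge. Such a rule is a derivation from $\cR$ to the algebra $\mathcal O(U)$ of holomorphic functions. By \eqref{Vir}, $V_v$ preserves both algebras, so $[V_v,X]$ is defined.

In type D, the coefficients of $g$ and the Taylor coefficients of $e^{-\xi}w$ at zero times are polynomials in one another. So the definition covers every symmetry whose action on these Taylor coefficients depends holomorphically on the solution.

We need a lemma on modules of tensor densities. Fix integers $N\ge1$ and $m\ge3$. On $\g$-valued functions, $\nabla$ now means $\pd_\ld+\ld^{-1}\mathrm{ad}\,\varrho$. For $v\in\ld^N\C[\ld]$ consider the following spaces and operators $T_v$.
\begin{itemize}
\item An ideal $I=\ld^q\C[\ld]$, with $T_vf=vf'-mv'f$.
\item A $\C[\ld]$-submodule $\cE\subset\g[\ld,\ld^{-1}]$ which is stable under $T_ve=\nabla(ve)$.
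\item The space $\cF_k$ of holomorphic $\g^{\otimes k}$-valued functions of $y_1,\dots,y_k$, $0<|y_j|<1$, with $T_v\Psi=\sum_j\nabla_j(v(y_j)\Psi)$. Here $\nabla_j$ acts on the $j$th variable and the $j$th factor. On $\cF_0=\C$ we have $T_v=0$.
\end{itemize}
On $I\otimes\cE$ the operator $T_v$ acts by the Leibniz rule. The operators $T_F$ in the next proof are versions of the differentiators used by Billig and Futorny \cite{BF}. The case $k=1$ is close to Grozman's classification of invariant bilinear differential operators \cite{Gro}, but no locality is assumed here.

\begin{lem}\label{lemrigid}
Let $\beta:I\otimes\cE\to\cF_k$ be a linear map commuting with all $T_v$. If $k\ge2$, then $\beta=0$. If $k\le1$, then $\beta$ vanishes on $\ld^{8N+2}I\otimes\cE$.
\end{lem}
\begin{proof}
View the elements of $\cN=I\otimes\cE$ as functions $\Psi(x_1,x_2)$. This space is stable under $\C[x_1,x_2]$, under $x_1\pd_1$, and under $\Psi\mapsto\nabla_2(x_2^N\Psi)$.

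Let $d\in\{2,3\}$. For a polynomial $F(u_1,\dots,u_d)$ divisible by $(u_1\cdots u_d)^N$, define $T_F$ by linearity from
\[
T_{v_1(u_1)\cdots v_d(u_d)}=T_{v_1}\cdots T_{v_d}.
\]
Then $\beta$ commutes with $T_F$. Each $T_v$ is a sum of first order operators, one for each variable. So $T_F=\sum_\nu T_F^\nu$, where $\nu(j)$ is the variable on which the $j$th factor acts. The coefficients of $T^\nu_F$ are linear in the derivatives of $F$ of order at most $d$, with $u_j$ set equal to the variable $\nu(j)$. We record three facts.

(a) If $(u_i-u_j)^4$ divides $F$ and $\nu(i)=\nu(j)$, then $T_F^\nu=0$.

(b) In one variable, let $T_v=v\nabla+bv'$. Then
\[
T_fT_g=fg\nabla^2+\bigl((1+b)fg'+bf'g\bigr)\nabla+bfg''+b^2f'g'.
\]
So for $F=(u_1-u_2)^2C$, the operator $T_F$ is multiplication by $2b(1-b)C(\ld,\ld)$. It is zero on $\cE$ and on $\cF_1$, where $b=1$. On $I$ the same computation applies with $b=-m$. Hence on $\cN$,
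\begin{equation}\label{TF}
T_F\Psi=\nabla_2\bigl(\tilde F\,\pd_1\Psi-m(\pd_1\tilde F)\Psi\bigr)-2m(m+1)C(x_1,x_1)\Psi,
\end{equation}
where $\tilde F=F(x_1,x_2)+F(x_2,x_1)$.

(c) Let $k\ge d$, and let $Q$ be a product of powers of the $u_i$ and $u_i-u_j$, divisible by $(u_1\cdots u_d)^N$. If $\Psi\in\cF_k$ and $T_{QF}\Psi=0$ for all polynomials $F$, then $\Psi=0$. To see this, take a point $y$ with distinct coordinates. Let $F=\prod_{i\le d}f_i(u_i)$, where $f_i$ has a simple zero at $y_i$ and zeros of order four at the other $y_j$. At $y$ only the term with $\nu(i)=i$ for all $i$ survives. It equals $Q(y_1,\dots,y_d)\prod_if_i'(y_i)\,\Psi(y)$. So $\Psi$ vanishes on a dense set.

\emph{The case $k\ge3$.} Take $Q=(u_1u_2u_3)^N\prod_{i<j}(u_i-u_j)^4$. Elements of $\cN$ have only two variables, so $T_{QF}=0$ on $\cN$ by (a). Then $\beta=0$ by (c).

\emph{The case $k=2$.} Take
\[
F=(u_1-u_2)^2(u_1-u_3)^4(u_2-u_3)^4(u_1u_2u_3)^N .
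\]
By (a), only the terms with $\nu(1)=\nu(2)\ne\nu(3)$ survive. By (b), $T_F=0$ on $\cF_2$, while on $\cN$
\[
T_F\Psi=-2m(m+1)\nabla_2(P\Psi),\qquad P=(x_1-x_2)^8x_1^{2N}x_2^N .
\]
So $\beta$ kills $\nabla_2(P\cN)$. Now let $Q=(u_1-u_2)^9(u_1u_2)^{2N+1}$. By \eqref{TF}, $T_{QF}\cN\subset\nabla_2(P\cN)$ for every polynomial $F(u_1,u_2)$. Again $\beta=0$ by (c).

\emph{The case $k\le1$.} Put $\delta=x_2-x_1$ and $s=x_1+x_2$. Let $C$ be a symmetric polynomial divisible by $(x_1x_2)^N$, and write $C_0=C(x_1,x_1)$. By (b), $T_{\delta^2C}=0$ on $\cF_k$. So by \eqref{TF}, $\ker\beta$ contains
\[
\mathsf A_C\Psi=\nabla_2\bigl(\delta^2C\,\pd_1\Psi-m\,\pd_1(\delta^2C)\,\Psi\bigr)-m(m+1)C_0\Psi
\]
for every $\Psi\in\cN$. Therefore it also contains
\begin{gather*}
\mathsf B_C\Psi:=\frac{\mathsf A_C(s\Psi)-\mathsf A_{sC}\Psi}{m+1}=\nabla_2(\delta^2C\Psi)-m\,\delta\,C_0\Psi,\\
\mathsf B_C(s\Psi)-\mathsf B_{sC}\Psi=-m\,\delta^2C_0\Psi .
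\end{gather*}
With $C=(x_1x_2)^N$, the last line gives $x_1^{2N}\delta^2\cN\subset\ker\beta$. With $C=(x_1x_2)^{2N}$, the Leibniz rule gives
\[
\mathsf B_C\Psi\equiv(2-m)\,\delta\,C_0\Psi\pmod{x_1^{2N}\delta^2\cN}.
\]
Since $m\ne2$, we get $x_1^{4N}\delta\,\cN\subset\ker\beta$. Finally, with $C=(x_1x_2)^{4N+1}$,
\[
\mathsf A_C\Psi\equiv\bigl(2m-m(m+1)\bigr)C_0\Psi=m(1-m)C_0\Psi\pmod{x_1^{4N}\delta\,\cN}.
\]
Hence $x_1^{8N+2}\cN\subset\ker\beta$.
\end{proof}

\begin{thm}\label{thmrigid}
Let $\g$ be any simple Lie algebra, let $U$ be a nonempty open subset of the big cell, and let $m\ge3$. Suppose that holomorphic flows $X_f$ on $U$ depend linearly on $f\in\C[\ld]$ and satisfy
\begin{equation}\label{primary}
[V_v,X_f]=X_{vf'-mv'f},\qquad v,f\in\C[\ld].
\end{equation}
Then $X_f=0$ for all $f$.
\end{thm}
\begin{proof}
We may assume that $U$ is connected. By density, $U$ contains the class of a Laurent polynomial loop. Its representative $g_0\in L^-G$ extends meromorphically to the disc with a pole only at $0$. So $g_0$ and $g_0^{-1}$ are polynomials in $\ld^{-1}$. By \eqref{Vir}, there is $N\ge1$ such that $V_v$ vanishes at $g_0$ for all $v\in\ld^N\C[\ld]$. We use only these $v$ until the last step.

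\emph{Leading Taylor terms.} Let $\phi\in\mathcal O(U)$ vanish to order $k$ at $g_0$, meaning that its derivatives of order less than $k$ vanish there. For fixed loops $a_j\in L\g$, the value $Y_{a_1}\cdots Y_{a_k}\phi(g_0)$ is the $k$th differential of $\phi$ on the tangent vectors $Y_{a_j}$. It is a continuous multilinear form, so its values on Fourier monomials grow at most polynomially. It vanishes when some $a_j$ lies in $g_0L^+\g\,g_0^{-1}$, and this space contains $\ld^ML^+\g$ for large $M$. Hence there is a unique $d^k\phi\in\cF_k$ such that
\[
Y_{a_1}\cdots Y_{a_k}\phi(g_0)=\res_{y_1}\cdots\res_{y_k}\bigl(d^k\phi,\ a_1(y_1)\otimes\dots\otimes a_k(y_k)\bigr)
\]
for all Laurent polynomials $a_j$. These are dense in $L\g$, so $d^k\phi=0$ if and only if $\phi$ vanishes to order $k+1$.

On holomorphic functions, $[V_v,Y_a]=Y_{v\nabla a}$ for a fixed loop $a$. Move $V_v$ to the left in $Y_{a_1}\cdots Y_{a_k}V_v\phi$, use that $V_v$ vanishes at $g_0$, and integrate by parts. This gives
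\begin{equation}\label{equiv}
d^k(V_v\phi)=T_v\,d^k\phi .
\end{equation}

\emph{The cotangent space.} For $\phi\in\cR$ put $d\phi=d^1(\phi-\phi(g_0))$, and let $\cE=d\cR$. Let $\pd_\alpha$ be the left invariant vector fields on $L^-G$ given by a monomial basis of $\ld^{-1}\g[\ld^{-1}]$. For $\phi\in\cR$, only finitely many $\pd_\alpha\phi$ are nonzero. Every finitely supported sequence occurs as $(\pd_\alpha\phi(g_0))_\alpha$, as one sees by taking linear functions of the coefficients of $g_0^{-1}g$. Since $Y_ag=g(g^{-1}ag)_-$, it follows that $\cE=g_0\,\g[\ld]\,g_0^{-1}$. This is a $\C[\ld]$-module, and it is stable under $T_v$ by \eqref{equiv}.

\emph{Induction on the order.} Write $X_f=\sum_\alpha X_f^\alpha\pd_\alpha$. Suppose that all $X_f^\alpha$ vanish to order $k$ at $g_0$ for all $f$ in an ideal $I=\ld^q\C[\ld]$. For $k=0$ this is true with $I=\C[\ld]$. Then
\[
\beta(f\otimes d\phi)=d^k(X_f\phi)=\sum_\alpha\pd_\alpha\phi(g_0)\,d^kX_f^\alpha
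\]
is a well defined linear map $I\otimes\cE\to\cF_k$. By \eqref{primary},
\[
V_vX_f\phi=X_{T_vf}\phi+X_fV_v\phi .
\]
Applying $d^k$ and using \eqref{equiv}, we see that $\beta$ commutes with $T_v$. Lemma \ref{lemrigid} now shows that all $X_f^\alpha$ vanish to order $k+1$. This holds for $f\in\ld^{8N+2}I$ if $k\le1$, and for all $f\in I$ if $k\ge2$.

The ideal shrinks only twice. So for $f\in\ld^{16N+4}\C[\ld]$, all $X_f^\alpha$ vanish to infinite order at $g_0$, and therefore $X_f=0$ on $U$. Finally, \eqref{primary} with $v=1$ reads $[V_1,X_f]=X_{f'}$. Applying it repeatedly gives $X_f=0$ for all $f$.
\end{proof}

For $v=\ld^k$ and $f=\ld^l$, condition \eqref{primary} is the Block relation $[L_{1,k},L_{m,l}]=(l-mk)L_{m,k+l-1}$. Thus any holomorphic interpretation of \eqref{LHgen} on an open set of Segal--Wilson solutions, if it keeps the Block relations with the Virasoro flows, is zero for $m\ge3$. The theorem makes no claim about special families of solutions with empty interior, or about the dispersionless hierarchy of \cite{LHS2}. Together, Theorems \ref{thmDS} and \ref{thmrigid} show that for every simple Lie algebra the Virasoro symmetries have a faithful smooth extension to the Block algebra, and no faithful holomorphic one.

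\end{document}
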